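\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\alloc}{\mathcal{A}}
\newcommand{\keep}{\mathrm{keep}}
\newcommand{\swap}{\mathrm{swap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\bfseries EF1 Allocations under Separable Nonmonotone Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible items is envy-free up to one item (EF1) if any envy between two agents can be removed by deleting one item from one of their bundles. Such allocations exist when each agent can classify each item, once and for all, as a good or a chore. Much less is known when an item can change from a good into a chore as a bundle grows. A basic model of this behavior has several types of identical items, and each agent has a preferred quantity of each type. Bhaskar, Kumar, Pandit, and Rakshitha (2025) proved that three agents with such \emph{separable single-peaked} valuations admit an EF1 allocation, leaving the case of more agents open.

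We settle this question for any number of agents, and without assuming single-peakedness. If each agent's valuation is a sum of arbitrary functions of the quantities she receives, then an EF1 allocation exists and can be computed in polynomial time. Moreover, the allocation divides every type as evenly as possible. The EF1 guarantee extends to instances that also contain doubly monotone items, as well as small groups of arbitrarily interacting items whose subsets the agents rank alike. Our main tool resembles the cutoff value, which Barman, Bhaskar, Pandit, and Pyne introduced to obtain nearly equitable allocations.
\end{abstract}

\section{Introduction}
In discrete fair division, a set of indivisible items has to be partitioned among agents with differing preferences. An allocation is \emph{envy-free} if no agent would rather have the bundle of another. A single item desired by two agents already rules this out. The standard relaxation is envy-freeness up to one item, EF1~\cite{LMMS04,Bud11,ACIW22}. It tolerates envy that disappears when one good is removed from the envied bundle, or one chore is removed from the envious agent's bundle.

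EF1 allocations exist under monotone valuations~\cite{LMMS04}, under additive valuations over goods and chores~\cite{ACIW22}, and, more generally, under \emph{doubly monotone} valuations~\cite{BSV21}. In all these settings, an agent's opinion of whether an item is a good or a chore does not depend on what else she holds. Whether EF1 allocations exist without any such assumption is one of the main open problems in the area~\cite{BBB+24,LLSW24,SV26}.

The assumption fails in simple situations. Consider a hospital that has to assign day, night, and weekend shifts. A doctor may welcome three night shifts and resent a fourth, while a colleague may want none. Bhaskar, Kumar, Pandit, and Rakshitha~\cite{BKPR25} model such preferences by \emph{separable single-peaked} valuations. The items come in types, an agent's value for a type rises with the quantity up to her own threshold and falls afterwards, and values add up across types. They establish that EF1 allocations exist for three agents, and for any number of agents who share the same thresholds. The case of four or more agents with individual thresholds was left open.

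The current work resolves this case. In fact, we allow the value for a type to be an arbitrary function of the quantity, and we call the resulting valuations \emph{separable}. They also capture agents who need a minimum quantity, or who can use items only in pairs.

\subsection{Our Results and Techniques}
\begin{table}[t]
\centering
\begin{tabular}{|p{5.2cm}||p{4.6cm}|p{4.6cm}|}
\hline
Valuations & Earlier EF1 guarantee & This work (polynomial time)\\
\hline\hline
Separable single-peaked & Three agents, or common thresholds~\cite{BKPR25} & Any $n$: Theorem~\ref{thm:separable}\\
\hline
Separable & Two agents~\cite{BBB+24} & Any $n$: Theorem~\ref{thm:separable}\\
\hline
Sums of separable, doubly monotone, and small commonly ranked parts & Two agents~\cite{BBB+24}, or the doubly monotone part alone~\cite{BSV21} & Any $n$: Theorem~\ref{thm:blocks}\\
\hline
\end{tabular}
\caption{Our results for $n$ agents with nonidentical valuations.}
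\label{table:results}
\end{table}

For any number $n$ of agents, we establish the following (see also Table~\ref{table:results}).
\begin{itemize}
\item Under separable valuations, an EF1 allocation exists and can be computed in polynomial time. In this allocation, the quantities that two agents receive of any type differ by at most one (Theorem~\ref{thm:separable}).
\item EF1 allocations exist, and can be found efficiently, whenever values add up across blocks of items of three kinds: types of identical items, doubly monotone blocks, and blocks of at most $n$ items whose subsets the agents rank alike (Theorem~\ref{thm:blocks}). This class strictly contains both the separable and the doubly monotone valuations.
\item For additive chores under cardinality constraints, a feasible EF1 allocation exists if the agents agree on the ranking within each category (Theorem~\ref{thm:categories}).
\end{itemize}
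Our results do not settle the existence of EF1 allocations under arbitrary valuations.

We allocate one type at a time. After the copies of a type are divided equally, fewer than $n$ remain, and we give these to distinct agents. If enough agents want an extra copy, known methods for goods apply. The difficulty arises when several copies must go to agents who do not want them. The usual rule gives a chore to an agent who envies no one, but such an agent may already have her extra copy. Trading bundles along an envy cycle among the other agents is unsafe, since an agent may give away the very chore whose removal made the allocation EF1. Yet some trading is necessary; see Appendix~\ref{appendix:limitation}.

We overcome this using a rule that resembles an idea of Barman, Bhaskar, Pandit, and Pyne~\cite{BBPP24}, who study equitability up to any item (EQx). For instances with goods and a single chore, they track the \emph{cutoff value}: the value of the chore's holder after the chore is removed. Their algorithm deals with the goods first, and moves the chore to a richest agent only when this raises the cutoff value. We give every agent her own cutoff value and her own view of who is richest. A trade is carried out only when it raises the cutoff value guaranteed to each participant. The key observation is that an agent whose guarantee would not rise can take the next chore without trading at all. Hence, one of the two moves is always available.

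\subsection{Additional Related Work}
B\'erczi et al.~\cite{BBB+24} obtain EF1 allocations for two agents with arbitrary valuations, and for Boolean valuations. Negative Boolean and identical trilean valuations are treated in~\cite{BKPR25}, and unnormalized Boolean valuations in~\cite{SV26}. The results of Hosseini et al.~\cite{HHSY25} on equitability yield EF1 for several classes of identical valuations, including nonnegative ones. A weaker notion permits removing one item from \emph{each} of the two bundles. It can be achieved for nonnegative and for nonpositive valuations~\cite{BLV25}. Balanced allocations under general valuations are studied in~\cite{Dup26,BFD26}. In particular, Dupr\'e la Tour~\cite{Dup26} shows that EF1 and balanced bundle sizes are incompatible without monotonicity.

Several ingredients of our algorithm are known. Our treatment of desirable types (Lemma~\ref{lemma:goods}) adapts the algorithm of Biswas and Barman~\cite{BB18} for goods under cardinality constraints. Trading along cycles of most-preferred bundles is the method of Bhaskar, Sricharan, and Vaish~\cite{BSV21} for chores. Dividing copies equally and then handling the remainders appears in the work of Caragiannis and Narang~\cite{CN24} on repeated matchings. Allocations in which no agent may hold two copies of an item are studied by Gafni et al.~\cite{GHLT23}. The main new ingredient is the cutoff rule for deciding when to trade (Lemma~\ref{lemma:chores}).

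\section{Notation and Preliminaries}
An instance consists of a set $N=\{1,\ldots,n\}$ of agents, a set $M$ of indivisible items, and a valuation $v_i:2^M\to\mathbb{Z}$ for each agent $i$, with $v_i(\emptyset)=0$. We assume value-oracle access to the valuations. An allocation $\alloc=(A_1,\ldots,A_n)$ is a partition of $M$ into $n$ possibly empty bundles. In a partial allocation, the bundles are disjoint but need not cover $M$. Agent $i$ \emph{envies} agent $j$ if $v_i(A_i)<v_i(A_j)$.

\paragraph{Cutoff Values and EF1.} For a set $S$ of items, write
\[
v_i^+(S):=\max_{R\subseteq S,\ |R|\le 1}v_i(S\setminus R)
\qquad\text{and}\qquad
v_i^-(S):=\min_{R\subseteq S,\ |R|\le 1}v_i(S\setminus R).
\]
Extending the terminology of~\cite{BBPP24}, we call $v_i^+(S)$ the \emph{cutoff value} of $S$ for agent $i$. A (partial) allocation $\alloc$ is EF1 if every ordered pair $(i,j)$ of agents satisfies at least one of
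\begin{align}
v_i(A_i)&\ge v_i^-(A_j), \tag{G}\label{eq:G}\\
v_i^+(A_i)&\ge v_i(A_j). \tag{C}\label{eq:C}
\end{align}
That is, at most one item is removed in total. We say that $\alloc$ is \emph{goods-EF1} if every pair satisfies \eqref{eq:G}.

\paragraph{Separable Valuations and Blocks.} The valuations are \emph{separable} if $M$ is partitioned into types $M_1,\ldots,M_q$ and
\[
v_i(S)=\sum_{t=1}^q f_{i,t}\bigl(|S\cap M_t|\bigr)
\]
for some functions $f_{i,t}$ with $f_{i,t}(0)=0$. Separable single-peaked valuations are the special case in which each $f_{i,t}$ is nondecreasing up to some threshold and nonincreasing beyond it.

A set $K\subseteq M$ is a \emph{block} if $v_i(S)=v_i(S\cap K)+v_i(S\setminus K)$ for all agents $i$ and all $S\subseteq M$. Under separable valuations, every type is a block. If $K$ is a block, $S\cap K=\emptyset$, and $P\subseteq K$, then an item removed from $S\cup P$ lies either in $S$ or in $P$. Hence,
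\begin{align}
v_i^+(S\cup P)&=\max\{v_i^+(S)+v_i(P),\ v_i(S)+v_i^+(P)\},\label{eq:plus}\\
v_i^-(S\cup P)&=\min\{v_i^-(S)+v_i(P),\ v_i(S)+v_i^-(P)\}.\label{eq:minus}
\end{align}

\paragraph{Envy Cycles.} The envy graph has an edge from $i$ to $j$ if $i$ envies $j$. To \emph{resolve} a cycle in this graph, each agent on it takes the bundle of her successor~\cite{LMMS04}. The collection of bundles does not change, no agent's value falls, and the number of edges strictly decreases. Therefore, any goods-EF1 partial allocation can be turned, in polynomial time, into one that is goods-EF1 and has an acyclic envy graph.

\section{Separable Valuations}
\label{sec:separable}
This section establishes our main result. We cut each type into $n$ parts and add one part to each bundle. The following definition isolates the properties of the parts that we need. We state it for general blocks, since it is used again in Section~\ref{sec:extensions}.

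\begin{definition}
\label{def:split}
A \emph{split} of a block $K$ is an ordered partition $(P_1,\ldots,P_n)$ of $K$ into possibly empty parts, together with a set $E\subseteq N$ of \emph{exempt} agents.
\begin{itemize}
\item It is a \emph{goods split} if each of the last $|E|$ parts is a most valuable part for every $i\in E$, and every $i\notin E$ satisfies
\[
v_i(P_1)\ge\cdots\ge v_i(P_n)\qquad\text{and}\qquad v_i^-(P_s)\le v_i(P_n)\ \text{ for all } s.
\]
\item It is a \emph{chores split} if each of the first $|E|$ parts is a most valuable part for every $i\in E$, and every $i\notin E$ satisfies
\[
v_i(P_1)\le\cdots\le v_i(P_n)\qquad\text{and}\qquad v_i^+(P_s)\ge v_i(P_n)\ \text{ for all } s.
\]
\end{itemize}
\end{definition}

\begin{claim}
\label{claim:type}
Under separable valuations, every type $M_t$ has a goods split or a chores split in which the sizes of the parts differ by at most one.
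\end{claim}
\begin{proof}
Write $|M_t|=kn+\alpha$ with $0\le\alpha<n$. Let the first $\alpha$ parts be \emph{large}, with $k+1$ items each, and let the others be \emph{small}, with $k$ items each. Note that $P_n$ is small. If $\alpha=0$, then each agent values all the parts equally, and $E=\emptyset$ gives a goods split.

Otherwise, let $L:=\{i\in N: f_{i,t}(k+1)\ge f_{i,t}(k)\}$. The values of the parts are nonincreasing for the agents in $L$, and nondecreasing for the other agents. Also, every part is small or becomes small upon the removal of one item. Hence,
\[
v_i^-(P_s)\le v_i(P_n)\le v_i^+(P_s)\qquad\text{for all } i \text{ and } s.
\]
If $|L|\ge\alpha$, set $E=N\setminus L$. The last $|E|\le n-\alpha$ parts are small, and so they are most valuable for the agents in $E$. This is a goods split. If $|L|<\alpha$, set $E=L$. The first $|E|$ parts are large, and so they are most valuable for the agents in $E$. This is a chores split.
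\end{proof}

The next claim states that a comparison between two bundles survives if the first receives a weakly better part than the second.

\begin{claim}
\label{claim:shift}
Let $K$ be a block, let $S$ and $T$ be disjoint from $K$, and let $P,Q\subseteq K$ satisfy $v_i(P)\ge v_i(Q)$.
\begin{itemize}
\item[(i)] If $v_i(S)\ge v_i^-(T)$, then $v_i(S\cup P)\ge v_i^-(T\cup Q)$.
\item[(ii)] If $v_i^+(S)\ge v_i(T)$, then $v_i^+(S\cup P)\ge v_i(T\cup Q)$.
\end{itemize}
\end{claim}
\begin{proof}
For (i), equation~\eqref{eq:minus} gives $v_i^-(T\cup Q)\le v_i^-(T)+v_i(Q)\le v_i(S)+v_i(P)$. For (ii), equation~\eqref{eq:plus} gives $v_i^+(S\cup P)\ge v_i^+(S)+v_i(P)\ge v_i(T)+v_i(Q)$.
\end{proof}

\subsection{Adding a Goods Split}
As in~\cite{BB18}, we remove the envy cycles and then serve envious agents before those they envy.

\begin{lemma}
\label{lemma:goods}
Let $\alloc$ be a goods-EF1 partial allocation of a set $U$ of items, and let $K$ be a block disjoint from $U$. Given a goods split of $K$, a goods-EF1 partial allocation of $U\cup K$ can be computed in polynomial time. Each of its bundles is the union of one bundle of $\alloc$ and one part of the split.
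\end{lemma}
\begin{proof}
Resolve envy cycles until none remain, and keep the name $\alloc$ for the result. Order the agents outside $E$ so that $i$ precedes $j$ whenever $i$ envies $j$. Give them the parts $P_1,\ldots,P_{n-|E|}$ in this order, and give the remaining parts to the agents in $E$, one each.

Consider distinct agents $i$ and $j$, who receive $P_s$ and $P_r$, respectively. If $i\in E$ or $s<r$, then $v_i(P_s)\ge v_i(P_r)$, and \eqref{eq:G} continues to hold by Claim~\ref{claim:shift}. Otherwise, $i\notin E$ and $r<s$. Then $j$ is also outside $E$ and precedes $i$, so $i$ does not envy $j$ in $\alloc$. Using equation~\eqref{eq:minus}, we obtain
\[
v_i^-(A_j\cup P_r)\le v_i(A_j)+v_i^-(P_r)\le v_i(A_i)+v_i(P_n)\le v_i(A_i\cup P_s).
\]
Hence, \eqref{eq:G} holds in this case as well.
\end{proof}

\subsection{Adding a Chores Split}
Algorithm~\ref{alg:cutoff} hands out the parts of a chores split in the order $P_1,\ldots,P_n$. The exempt agents are served first. For everyone else, this order runs from the worst part to the best.

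Let $O$ be the set of agents not yet served, and let $P_s$ be the next part. Each agent $i\in O$ identifies the agent $\rho(i)\in O$ who is richest in her view; possibly $\rho(i)=i$. If $i$ keeps her bundle and takes $P_s$, then by~\eqref{eq:plus} her cutoff value is at least
\[
\keep_i:=v_i^+(A_i)+v_i(P_s).
\]
If she instead takes $A_{\rho(i)}$ together with any part, then by~\eqref{eq:plus} and Definition~\ref{def:split} her cutoff value is at least
\[
\swap_i:=v_i(A_{\rho(i)})+v_i(P_n).
\]
The algorithm serves every nonexempt agent in a way that secures the larger of her two guarantees.

\begin{algorithm}[ht]
\caption{Keep-or-Swap}
\label{alg:cutoff}
\textbf{Input:} An EF1 partial allocation $\alloc$ of a set $U$, and a chores split $(P_1,\ldots,P_n)$, with exempt set $E$, of a block $K$ disjoint from $U$.\\
\textbf{Output:} An EF1 partial allocation $\mathcal{B}$ of $U\cup K$.
\begin{algorithmic}[1]
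\STATE Write $E=\{e_1,\ldots,e_{|E|}\}$, and set $B_{e_s}\gets A_{e_s}\cup P_s$ for $s=1,\ldots,|E|$.
\STATE Initialize $O\gets N\setminus E$.
\WHILE{$O\neq\emptyset$}
  \STATE Set $s\gets n-|O|+1$.
  \STATE For each $i\in O$, pick $\rho(i)\in\argmax_{j\in O}v_i(A_j)$, and compute $\keep_i$ and $\swap_i$.
  \IF{some $i\in O$ has $\keep_i\ge\swap_i$}
    \STATE Set $B_i\gets A_i\cup P_s$, and remove $i$ from $O$. \label{line:keep}
  \ELSE
    \STATE Find distinct $i_1,\ldots,i_c\in O$ with $\rho(i_h)=i_{h+1}$ for $h<c$ and $\rho(i_c)=i_1$. \label{line:cycle}
    \STATE Set $B_{i_h}\gets A_{\rho(i_h)}\cup P_{s+h-1}$ for $h=1,\ldots,c$, and remove $i_1,\ldots,i_c$ from $O$. \label{line:swap}
  \ENDIF
\ENDWHILE
\RETURN $\mathcal{B}=(B_1,\ldots,B_n)$.
\end{algorithmic}
\end{algorithm}

The cycle in Line~\ref{line:cycle} exists because $\rho$ maps the finite set $O$ to itself; it may have length one. In each iteration, the agents who leave $O$ use exactly their own input bundles, possibly permuted. Hence, at the start of every iteration, the unused input bundles are the $A_j$ with $j\in O$, and the unused parts are $P_s,\ldots,P_n$.

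\begin{claim}
\label{claim:cutoff}
Let $i\notin E$, and let $s$, $\keep_i$, and $\swap_i$ take their values from the iteration in which $i$ is served. Then $B_i=A_a\cup P_u$ for some $a$ and $u$ such that
\[
u\ge s,\qquad v_i(A_a)\ge v_i(A_i),\qquad\text{and}\qquad v_i^+(B_i)\ge\max\{\keep_i,\swap_i\}.
\]
\end{claim}
\begin{proof}
If $i$ is served in Line~\ref{line:keep}, then $a=i$ and $u=s$. Equation~\eqref{eq:plus} gives $v_i^+(B_i)\ge\keep_i\ge\swap_i$.

If $i$ is served in Line~\ref{line:swap}, then $a=\rho(i)$ and $u\ge s$. Since $i\in O$, the choice of $\rho(i)$ gives $v_i(A_a)\ge v_i(A_i)$. Further, by equation~\eqref{eq:plus} and Definition~\ref{def:split},
\[
v_i^+(B_i)\ge v_i(A_a)+v_i^+(P_u)\ge v_i(A_a)+v_i(P_n)=\swap_i>\keep_i.
\]
The last inequality holds because Line~\ref{line:swap} is reached only if $\swap_j>\keep_j$ for all $j\in O$.
\end{proof}

The two guarantees have complementary roles. We will see that $\swap_i$ protects agent $i$ against the bundles that are not yet complete when she is served. The value $\keep_i$ protects her against the completed bundles for which she relied on \eqref{eq:C}.

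\begin{lemma}
\label{lemma:chores}
Algorithm~\ref{alg:cutoff} returns an EF1 partial allocation of $U\cup K$ in polynomial time. Each of its bundles is the union of one bundle of $\alloc$ and one part of the split.
\end{lemma}
\begin{proof}
There are at most $n$ iterations, and every input bundle and every part is used exactly once. It remains to verify EF1. Fix distinct agents $i$ and $j$, and write $B_j=A_b\cup P_r$.

Suppose that $i\in E$. Then $i$ keeps $A_i$ and receives a most valuable part. The pair $(i,b)$ satisfies \eqref{eq:G} or \eqref{eq:C} in $\alloc$. By Claim~\ref{claim:shift}, the pair $(i,j)$ satisfies the same condition in $\mathcal{B}$.

Now suppose that $i\notin E$. Take $O$, $s$, $\rho(i)$, $\keep_i$, and $\swap_i$ from the iteration in which $i$ is served, before any agent is removed from $O$. Write $B_i=A_a\cup P_u$ as in Claim~\ref{claim:cutoff}. Since $\alloc$ is EF1, the following three cases are exhaustive.

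\medskip\noindent
{\it Case {\rm I}: $r\ge s$.} The bundle $B_j$ is formed in this iteration or a later one. Hence $b\in O$, and
\[
v_i(B_j)=v_i(A_b)+v_i(P_r)\le v_i(A_{\rho(i)})+v_i(P_n)=\swap_i\le v_i^+(B_i).
\]
Thus, \eqref{eq:C} holds for $(i,j)$ in $\mathcal{B}$.

\medskip\noindent
{\it Case {\rm II}a: $r<s$ and $v_i^+(A_i)\ge v_i(A_b)$.} Since $v_i(P_r)\le v_i(P_s)$, we have
\[
v_i(B_j)=v_i(A_b)+v_i(P_r)\le v_i^+(A_i)+v_i(P_s)=\keep_i\le v_i^+(B_i).
\]
Again, \eqref{eq:C} holds.

\medskip\noindent
{\it Case {\rm II}b: $r<s$ and $v_i(A_i)\ge v_i^-(A_b)$.} Claim~\ref{claim:cutoff} gives $v_i(A_a)\ge v_i(A_i)\ge v_i^-(A_b)$. Also, $u\ge s>r$, and so $v_i(P_u)\ge v_i(P_r)$. By Claim~\ref{claim:shift}, we obtain $v_i(B_i)\ge v_i^-(B_j)$, which is \eqref{eq:G}.
\end{proof}

\subsection{Existence and Computation of EF1 Allocations}
Lemma~\ref{lemma:goods} needs a goods-EF1 input, whereas Lemma~\ref{lemma:chores} accepts any EF1 input. We therefore add all the goods splits before any chores split.

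\begin{theorem}
\label{thm:separable}
Every instance with separable valuations admits an EF1 allocation in which each agent receives $\lfloor |M_t|/n\rfloor$ or $\lceil |M_t|/n\rceil$ items of each type $M_t$. Such an allocation can be computed in polynomial time. In particular, EF1 allocations exist for any number of agents with separable single-peaked valuations.
\end{theorem}
\begin{proof}
Compute a split of each type using Claim~\ref{claim:type}. Start from the empty allocation, which is goods-EF1. Add the types that have goods splits, one at a time, using Lemma~\ref{lemma:goods}. The resulting partial allocation is goods-EF1 and, hence, EF1. Then add the remaining types, one at a time, using Lemma~\ref{lemma:chores}. The final allocation is EF1 and covers $M$. Each bundle contains exactly one part of every split, which gives the stated quantities. There are $q$ applications of the two lemmas, and each takes polynomial time.
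\end{proof}

\begin{remark}
The algorithm evaluates $f_{i,t}$ only at quantities within one of $\lfloor |M_t|/n\rfloor$. Hence, it remains polynomial when the sizes $|M_t|$ are given in binary and bundles are described by their quantities.
\end{remark}

\section{Extensions}
\label{sec:extensions}
Lemmas~\ref{lemma:goods} and~\ref{lemma:chores} apply to any block that has a suitable split. We give two further applications.

\subsection{Interacting Items}
A block $K$ is \emph{doubly monotone} if, for each agent $i$, it can be partitioned into goods $G_i$ and chores $C_i$. Here, adding an item of $G_i$ to a set never lowers $v_i$, and adding an item of $C_i$ never raises it. A block $K$ is \emph{commonly ranked} if, for all $S,T\subseteq K$, there are no agents $i$ and $j$ with $v_i(S)>v_i(T)$ and $v_j(S)<v_j(T)$. The items of such a block can be complements or substitutes in any pattern, and the agents can disagree about all the magnitudes.

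To split a commonly ranked block, we add items to a set until its value crosses a threshold, as in the Add phase of the Add-and-Fix algorithm used in~\cite{BBPP24}. Similar crossing arguments for nonmonotone valuations appear in~\cite{BBB+24,BKPR25,HHSY25}. The point here is that all the parts can be made to cross in the same direction.

\begin{lemma}
\label{lemma:small}
Every commonly ranked block $K$ with $|K|\le n$ has a goods split or a chores split, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $f(S):=\sum_i v_i(S)$ for $S\subseteq K$. Since $K$ is commonly ranked, $f(S)\ge f(T)$ implies $v_i(S)\ge v_i(T)$ for every agent $i$. Call a set $P$ \emph{rising} if $f(P)\ge0\ge f(P\setminus\{x\})$ for some $x\in P$. Call it \emph{falling} if $f(P)\le0\le f(P\setminus\{x\})$ for some $x\in P$. We first partition $K$ into sets that are all rising or all falling.

Let $G:=\{x\in K:f(\{x\})\ge0\}$ and $C:=K\setminus G$. Singletons from $G$ are rising, and singletons from $C$ are falling. Add the items of $C$ one by one to an initially empty set. Whenever an addition makes the value of this set nonnegative, put the set aside and start a new one. This partitions $C$ into rising sets and a remainder $C'$, where $C'=\emptyset$ or $f(C')<0$. Process $G$ in the same way, putting a set aside whenever an addition makes its value nonpositive. This partitions $G$ into falling sets and a remainder $G'$, where $G'=\emptyset$ or $f(G')>0$.

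\medskip\noindent
{\it Case {\rm I}: $f(C'\cup G')\ge0$.} If $C'\neq\emptyset$, add items of $G'$ to $C'$ until the value first becomes nonnegative. This happens at the latest when all of $G'$ has been added, and it produces a rising set. Take this set (if any), the rising sets obtained from $C$, and all the other items of $G$ as singletons. These rising sets partition $K$.

\medskip\noindent
{\it Case {\rm II}: $f(C'\cup G')<0$.} If $G'\neq\emptyset$, add items of $C'$ to $G'$ until the value first becomes nonpositive. This produces a falling set. Take this set (if any), the falling sets obtained from $G$, and all the other items of $C$ as singletons. These falling sets partition $K$.

\medskip
In either case there are at most $|K|\le n$ sets. Add empty sets to obtain $n$ parts, and let $E=\emptyset$. In Case~I, sort the parts in nonincreasing order of $f$. Their values are then nonincreasing for every agent $i$, and $v_i^-(P_s)\le0\le v_i(P_n)$ for all $s$. This is a goods split. In Case~II, sort the parts in nondecreasing order of $f$. Then $v_i^+(P_s)\ge0\ge v_i(P_n)$ for all $i$ and $s$, and we obtain a chores split.
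\end{proof}

\begin{theorem}
\label{thm:blocks}
Suppose we are given a partition of $M$ into blocks, each of which satisfies one of the following:
\begin{itemize}
\item[(i)] every agent's value for a subset of the block depends only on the size of the subset;
\item[(ii)] the block is commonly ranked and has at most $n$ items;
\item[(iii)] the block is doubly monotone, with the sets $G_i$ and $C_i$ given.
\end{itemize}
Then an EF1 allocation exists and can be computed in polynomial time.
\end{theorem}
\begin{proof}
Blocks of kinds (i) and (ii) have splits, by the proof of Claim~\ref{claim:type} and by Lemma~\ref{lemma:small}. Among the items in the remaining blocks, let $D^+$ contain those that are goods for at least one agent, and let $D^-$ contain the rest. We insert the splits between the two phases of the algorithm of~\cite{BSV21}, whose analysis we include for completeness.

First, allocate the items $g\in D^+$ one at a time, maintaining goods-EF1. Let $N_g$ be the set of agents for whom $g$ is a good. Resolve all envy cycles, and give $g$ to an agent $j\in N_g$ whom no agent in $N_g$ envies. The value of $j$ does not fall. For any other agent $i\in N_g$, we have $v_i^-(A_j\cup\{g\})\le v_i(A_j)\le v_i(A_i)$. For $i\notin N_g$, the item is a chore, and so $v_i^-(A_j\cup\{g\})\le v_i^-(A_j)\le v_i(A_i)$. Hence, goods-EF1 is preserved.

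Next, add all the goods splits using Lemma~\ref{lemma:goods}, and then all the chores splits using Lemma~\ref{lemma:chores}. The partial allocation is now EF1.

Finally, allocate the items $c\in D^-$ one at a time. Let each agent point to the holder of a bundle she values most, and trade along a cycle of these pointers (possibly of length one). The agents on the cycle now envy no one. The other agents keep their bundles and face the same collection of bundles, so EF1 is preserved. Give $c$ to an agent $j$ on the cycle. She satisfies \eqref{eq:C} towards everyone by removing $c$. For any other agent $i$, the item is a chore, so neither $v_i(A_j)$ nor $v_i^-(A_j)$ increases. Hence, the allocation remains EF1.
\end{proof}

\subsection{Chores under Cardinality Constraints}
In the model of~\cite{BB18}, valuations are additive and the items are partitioned into categories. A bundle is feasible if it contains at most $\kappa_H$ items of each category $H$, where $\kappa_H\ge\lceil |H|/n\rceil$. We consider chores, so that $v_i(\{x\})\le0$ for all agents $i$ and items $x$.

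\begin{theorem}
\label{thm:categories}
Consider additive chores under cardinality constraints. If each category can be ordered so that every agent's values for its chores are nondecreasing, then a feasible EF1 allocation exists and can be computed in polynomial time.
\end{theorem}
\begin{proof}
Divide each category $H$ into $\lceil |H|/n\rceil$ groups of at most $n$ chores. By additivity, every group is a block. List the chores of a group as singletons in the common order, followed by empty parts. Since $v_i^+(P_s)=0\ge v_i(P_n)$ for all $i$ and $s$, this is a chores split with $E=\emptyset$. Starting from the empty allocation, apply Lemma~\ref{lemma:chores} to each group. The result is EF1. It is feasible because each bundle contains at most one chore from each group.
\end{proof}

\section{Conclusion and Future Work}
EF1 allocations exist, and can be computed efficiently, for any number of agents with separable valuations. This settles the separable single-peaked case, and shows that the shape of an agent's preferences over quantities is irrelevant to existence. In the proof, the cutoff value determines which trades are safe.

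The existence of EF1 allocations under arbitrary valuations remains open. A nearer goal is to drop the common ranking from Theorems~\ref{thm:blocks} and~\ref{thm:categories}. Our analysis relies on it to ensure that every part handed out earlier is no better, for a nonexempt agent, than the part she receives.

\appendix
\section{Limitation of Always Trading and of Never Trading}
\label{appendix:limitation}
This section shows that Algorithm~\ref{alg:cutoff} needs both of its moves. Table~\ref{table:example} gives additive values for three agents, where $\lambda>0$ is a parameter. The partial allocation $A_1=\{a\}$, $A_2=\{b,b'\}$, $A_3=\emptyset$ is EF1. Two copies of the chore $c$ are to be added to distinct bundles.

\begin{table}[!ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $a$ & $b$ & $b'$ & $c$ (two copies)\\ \hline
Agent 1 & $-10$ & $-4$ & $-4$ & $-\lambda$\\ \hline
Agent 2 & $-1$ & $-2$ & $0$ & $-\lambda$\\ \hline
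Agent 3 & $-1$ & $-1$ & $-1$ & $-\lambda$\\ \hline
\end{tabular}
\caption{Whether agents 1 and 2 should trade depends on $\lambda$.}
\label{table:example}
\end{table}

Agents 1 and 2 envy each other. Suppose that $\lambda=1$ and they trade. Agent 1 then holds $b$ and $b'$, so her cutoff value is at most $-4$. She values the bundle of agent 3, with or without a removal, at $-1$ or more. Hence, EF1 fails wherever the copies go.

Suppose instead that $\lambda=20$ and nobody trades. If agent 1 receives a copy, her cutoff value is $-10$, while she values every subset of the bundle without a copy at $-8$ or more. Otherwise, agents 2 and 3 receive the copies. Agent 2 then has cutoff value $-2$, while she values every subset of $A_1$ at $-1$ or more. In both cases, EF1 fails.

\end{document}
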